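# The Area Law from the Statistical Bootstrap of Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the statistical bootstrap equation for black holes. A black hole is treated as an ideal gas of two or more black holes and elementary particles, in a volume proportional to that of its Schwarzschild sphere. No form is assumed for its degeneracy. If some of the particles are massless, the equation has a unique solution, and its entropy is proportional to the horizon area in every dimension. In four dimensions the degeneracy is $C\,m^{\frac32\ln2}e^{\alpha m^2}[1+O(m^{-2})]$, where $\alpha$ is fixed by the volume and the number of massless states. One black hole carries almost all of the energy, and the remainder is a thermal gas of massless quanta. With a U(1) charge the solution has the entropy of the dilaton black hole of coupling $a=1$.

## I. INTRODUCTION

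The entropy of a black hole is one quarter of the area of its horizon [1,2]. Harms and Leblanc [3] proposed that its exponential be read as a degeneracy of quantum levels. For the Schwarzschild black hole this is, in Planck units,

$$\rho(m)\sim c\,e^{4\pi m^2}.\tag{1.1}$$

They studied an ideal gas of such objects in the microcanonical ensemble. They argued that one black hole takes up most of the energy, that the gas has the Hawking temperature of that black hole, and that its density of states $\Omega$ satisfies the bootstrap condition

$$\Omega(E,V)/\rho(E)\to1,\qquad E\to\infty .\tag{1.2}$$

This suggested that black holes are made of black holes. They also found that U(1) charges generally spoil Eq. (1.2).

The analysis was extended to rotating dilaton black holes by Casadio, Harms and Leblanc [4], and to mixtures with strings by Cirilo-Lombardo and Sanchez [5]. The strongest statement known to us is due to Huang [6]. Neglecting momentum conservation, he bounded the many-body terms and showed that the one-body term dominates at high energy, so that Eq. (1.2) holds with or without charge.

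In all of this work the form of $\rho$ is an input, the volume is fixed, and the one-body term is counted in $\Omega$. But a black hole of unbounded mass does not fit in a fixed volume. Moreover, the one-body term is $\rho$ itself, so its dominance does not show that a black hole is composite.

The hadronic bootstrap asks for more. In Frautschi's version [8] of Hagedorn's model [7], a hadron has at least two constituents, and the resulting equation determines the spectrum. For a constant volume the solution grows like $m^{-3}e^{\beta_Hm}$ [9,10]. Volumes proportional to the mass have also been considered [11]. We know of no corresponding solution for black holes.

The present paper gives one. In $d\ge3$ space dimensions, let $\Omega^*$ count the states with two or more constituents, and let the volume be a fixed multiple of that of the Schwarzschild sphere. The bootstrap equation is

$$\rho(m)=\Omega^*(m,V(m)),\qquad V(m)=v\,m^{d/(d-2)} .\tag{1.3}$$

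We shall prove that it has a unique solution. For $d=3$, with $g>0$ massless elementary states,

$$\rho(m)=C_*\,m^{\frac32\ln2}\,e^{\alpha m^2}\left[1+O(m^{-2})\right],\qquad \alpha=\frac12\left(\frac{gv}{\pi^2\ln2}\right)^{1/3}.\tag{1.4}$$

Thus the quadratic exponent in Eq. (1.1) is a consequence of the bootstrap. It follows even if Eq. (1.3) is imposed only asymptotically. We keep relativistic kinematics and momentum conservation exactly.

Two of the ideas used are old. The separation of the heaviest constituent goes back to Frautschi [8] and Carlitz [12]. The scaling behind the area law is that of Bekenstein's argument with quanta as large as the hole [1], and is related to Zurek and Thorne's count of the ways to assemble a black hole [13].

Section II treats a gas with a given spectrum, Section III derives the area law, and Section IV solves Eq. (1.3). Charge is added in Section V, and Section VI describes the equilibrium state.

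## II. THE BLACK HOLE GAS

In this section we evaluate the density of states in volumes that may grow with the energy. Put

$$\nu=\frac1{d-2},\qquad s(m)=\alpha m^{1+\nu},\qquad \beta=s',\qquad b=\frac sm=\frac\beta{1+\nu}.\tag{2.1}$$

The Schwarzschild radius is proportional to $m^\nu$, and $s$ is proportional to the area. For now $\alpha>0$ is arbitrary. We write $m$ for the total energy in the rest frame, and functions without an argument are evaluated at $m$. The letter $C$ denotes constants that may change from line to line.

By a spectrum we mean a measure

$$\sigma(dm)=\Big[g\,\delta(m)+\sum_jg_j\,\delta(m-\mu_j)+\rho(m)\Big]dm,\tag{2.2}$$

with finitely many masses $\mu_j>0$ and with $\rho\ge0$ locally bounded. The atoms are the elementary particles. The $g$ massless states may be gravitons, or the massless extreme black holes of Ref. [3]. We fix $\ell\ge1$ larger than every $\mu_j$.

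With $E_i=(m_i^2+p_i^2)^{1/2}$, the $n$-body density of states is

$$\Omega_n(m,V)=\frac{V^{n-1}}{n!}\int\prod_{i=1}^n\sigma(dm_i)\,\Phi_n,\qquad 
\Phi_n=\int\frac{\prod_id^dp_i}{(2\pi)^{d(n-1)}}\,\delta\Big(m-\sum E_i\Big)\,\delta^d\Big(\sum p_i\Big).\tag{2.3}$$

This is the expression of Ref. [3] with the factor $V/(2\pi)^d$ of the center of mass removed. We set $\Omega^*=\sum_{n\ge2}\Omega_n$, so that $\Omega=\rho+\Omega^*$ for $m>\ell$.

For $n\ge2$, use polar coordinates $p_i=r\theta_i$ in the plane $\sum p_i=0$. Then $\Phi_n$ is an angular integral of $r^{d(n-1)-2}/\sum_i(|\theta_i|^2/E_i)$, with $r$ fixed by $\sum E_i=m$. Hence $\Phi_n$ is positive above threshold and nondecreasing in $m$. Comparison with its Laplace transform gives, for every $\lambda>0$,

$$\Phi_n(m)\le\lambda e^{\lambda m}\int_0^\infty e^{-\lambda E}\Phi_n(E)\,dE\le\lambda e^{\lambda m}(z\lambda^{-d})^{n-1},\qquad z=\int\frac{d^dp}{(2\pi)^d}e^{-|p|}.\tag{2.4}$$

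For $d=3$, $z=1/\pi^2$.

We assume from now on that $V=O(\beta^d)$. Let $J$ be the part of $\Omega^*$ in which all masses are at most $\ell$. Taking $\lambda$ to be a small multiple of $\beta$ in Eq. (2.4), we get $J=O(e^{\epsilon s})$ for every $\epsilon>0$.

In the remaining terms we single out the heaviest constituent and call the others its companions. Let $\omega$ and $P$ be their total energy and momentum. Integrating over the momentum and the mass $M$ of the heaviest constituent gives

$$\Omega^*=J+\int\rho(M)\,\frac{m-\omega}M\,d\Lambda,\qquad M^2=(m-\omega)^2-P^2,\tag{2.5}$$

$$d\Lambda=\sum_{k\ge1}\frac1{k!}\prod_{i=1}^k\frac{V\sigma(dm_i)\,d^dp_i}{(2\pi)^d}.\tag{2.6}$$

The domain is $\omega<m$, $M>\ell$, $m_i\le M$. In particular $m_i\le m/2$.

Let $\Lambda_0$ be the part of $\Lambda$ in which all companions are massless. Let $I_0$ and $I_1$ be the integrals of $e^{-\lambda E_i}$ against one factor of the product in Eq. (2.6), over $m_i=0$ and over $0<m_i\le m/2$ respectively. Summing the exponential series gives

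$$\int e^{-\lambda\omega}d\Lambda\le e^{I_0+I_1},\qquad \int e^{-\lambda\omega}d(\Lambda-\Lambda_0)\le I_1e^{I_0+I_1}.\tag{2.7}$$

Suppose now that, for some $\kappa\ge0$ and every $\epsilon>0$,

$$\rho(m)\le C_\epsilon\,m^\kappa e^{(1+\epsilon)s(m)}\qquad(m>0).\tag{2.8}$$

Put $\chi=(1-2^{-\nu})/4$. For $m_i\le m/2$ we have $s(m_i)\le(1-4\chi)b\,m_i$, and so $\rho(m_i)\le Cm_i^\kappa e^{(1-3\chi)bm_i}$. With $\lambda=(1-2\chi)b$, rescaling masses and momenta by $b$ gives

$$I_0=O(1),\qquad I_1=O(\beta^{-\kappa-1}).\tag{2.9}$$

The massive elementary particles contribute an exponentially small amount to $I_1$.

By convexity, $s(M)\le s-b\omega$. For $\omega>m/8$ the integrand of Eq. (2.5) is therefore at most $Cm^{\kappa+1}e^{(1+\epsilon-\chi/4)s}e^{-\lambda\omega}$, and we may take $\epsilon=\chi/8$. Fix a real number $\gamma$, and put $W=m^\gamma e^s$ and $f=\rho/W$. Then, for some $c'>0$,

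$$\frac{\Omega^*}W=\int_{\omega\le m/8}f(M)\,K\,d\Lambda+O(e^{-c's}),\qquad K=\frac{W(M)}{W(m)}\,\frac{m-\omega}M .\tag{2.10}$$

In this region $M^2\ge m^2-2m\omega\ge3m^2/4$, so the other restrictions hold automatically for large $m$. The entropy difference $y=s(m)-s(M)$ satisfies $b\omega\le y\le s/4$, and $K\le Ce^{-y}$. Equations (2.7) and (2.9) give, over the same region,

$$\int e^{\chi y}K\,d\Lambda\le C,\qquad \int K\,d(\Lambda-\Lambda_0)=O(\beta^{-\kappa-1}).\tag{2.11}$$

It remains to treat the massless companions. Put $u=\beta\omega$, $w=\beta P$ and $\tau=m\beta=(1+\nu)s$. Since $M^2/m^2=(1-u/\tau)^2-w^2/\tau^2$ and $|w|\le u$, Taylor's formula gives

$$y=u+\frac{w^2-\nu u^2}{2\tau}+O\Big(\frac{u^3}{\tau^2}\Big),\qquad \ln K=-y-\frac{\gamma u}\tau+O\Big(\frac{u^2}{\tau^2}\Big).\tag{2.12}$$

We use $|e^A-1-A|\le A^2\max(1,e^A)$ with $A=u+\ln K$, together with $K\le Ce^{-u/(1+\nu)}$. The result is

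$$K=e^{-u}\Big[1+\frac{\nu u^2-w^2-2\gamma u}{2\tau}\Big]+O\big(\tau^{-2}(1+u)^4e^{-u/(1+\nu)}\big).\tag{2.13}$$

The measure $e^{-u}\Lambda_0$ gives weight $x^k/k!$ to $k\ge1$ independent isotropic quanta, where

$$x=gzV/\beta^d .\tag{2.14}$$

Each $\beta|p_i|$ has a gamma distribution with mean $d$ and second moment $d(d+1)$. The integrals of $1$, $u$, $w^2$ and $u^2$ are thus

$$e^x-1,\qquad dxe^x,\qquad d(d+1)xe^x,\qquad d(d+1+dx)xe^x .$$

Removing the cutoff $u\le\tau/8$ costs an exponentially small amount, and we find

$$\int_{\omega\le m/8}K\,d\Lambda_0=e^x-1+\frac{dxe^x}{2\tau}\big[\nu(d+1+dx)-(d+1)-2\gamma\big]+O(\tau^{-2}).\tag{2.15}$$

If $f$ has a positive limit, Eq. (2.8) holds with $\kappa=0$, and $f(M)/f(m)\to1$ uniformly in Eq. (2.10). Equations (2.11) and (2.13) then prove the following.

**Result 1.** *Let $\rho\sim Cm^\gamma e^{s}$ with $C>0$, and let $V=O(\beta^d)$. Then*

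$$\Omega(m,V)/\rho(m)=e^x+o(1).\tag{2.16}$$

*Up to an error that vanishes in total variation, the gas consists of one black hole and a Poisson number, with mean $x$, of independent massless quanta with momentum distribution proportional to $e^{-\beta|p|}$.*

At fixed volume $x\to0$. This recovers Huang's conclusion for neutral black holes, now with momentum conserved, and shows that Eq. (1.2) holds whatever the value of $\alpha$. It also shows that $\Omega^*/\rho\to0$, so Frautschi's condition fails at fixed volume. Since $\Omega^*$ increases with $V$, for $g>0$ and an arbitrary volume $V(m)$ we have $\Omega^*/\rho\to1$ if and only if $x\to\ln2$.

## III. THE BOOTSTRAP CONDITION AND THE AREA LAW

In this section nothing is assumed about the growth of $\rho$. We take $V=vm^{d\nu}$ and $g>0$, and we define $\alpha$ by $x=\ln2$, that is,

$$\alpha=\frac1{1+\nu}\Big(\frac{gzv}{\ln2}\Big)^{1/d}.\tag{3.1}$$

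Let $\sigma$ be any spectrum for which

$$\Omega^*(m,V(m))/\rho(m)\to1 .\tag{3.2}$$

We first prove an upper bound, in a form general enough for Section V. For $m_0\ge0$ put

$$\beta_0=\beta(m_0),\qquad S(m)=\int_0^m\max[\beta_0,\beta(m')]\,dm' .\tag{3.3}$$

Let $\tilde\sigma\le e^{\beta_0m}\sigma$ be a spectrum whose density obeys $\tilde\rho\le[1+o(1)]\,\Omega^*[\tilde\sigma]$, with the $o(1)$ independent of $m_0$. We claim that for each $\epsilon\in(0,1)$ there is a $B\ge0$, independent of $m_0$, such that

$$\tilde\rho(m)\le U(m)\equiv m\,e^{H(m)},\qquad H=S+\epsilon s+Bm\qquad(m>\ell).\tag{3.4}$$

To prove this we estimate Eq. (2.5) for $\tilde\sigma$, keeping only configurations in which every constituent heavier than $\ell$ has a mass at which Eq. (3.4) holds. All the estimates are uniform in $B$ and $m_0$.

Put $h=H(m)/m$, so that $h\ge\max(\beta_0,b)+\epsilon b$. Since $H$ is increasing and convex with $H(0)=0$, the integrand is at most

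$$U(m)\,e^{H(M)-H(m)}\le U(m)\,e^{-h\omega}.$$

We apply Eq. (2.7) with $\lambda=h-2\chi\epsilon b$. There are three kinds of companions.

- Massless ones give $I_0=O(1)$, because $\lambda\ge b$.
- Those with $0<m_i\le\ell$ have weight at most $\sigma(dm_i)e^{-\epsilon bE_i/2}$, because $\lambda-\beta_0\ge\epsilon b/2$. After rescaling $p_i$ by $b$, their integral tends to zero by dominated convergence.
- Those with $\ell<m_i\le m/2$ satisfy $H(m_i)\le(h-4\chi\epsilon b)m_i$. Their weight is at most $m_ie^{-2\chi\epsilon bE_i}dm_i$, and their integral also tends to zero.

Thus $I_1\to0$, and configurations with a massive companion contribute $o(U)$.

Define $\theta\in(0,1)$ by $(1+\epsilon)(1-\theta)^\nu=1+\epsilon/2$. Configurations with $\omega>\theta m$ contribute $O(Ue^{-2\chi\epsilon\theta s})=o(U)$. The term $J[\tilde\sigma]\le e^{\beta_0m}J[\sigma]$ is also $o(U)$. In the remaining configurations

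$$H(m)-H(M)\ge\omega H'(m-\omega)\ge(1+\epsilon/2)\beta\omega,$$

so they contribute at most $U\,[2^{(1+\epsilon/2)^{-d}}-1]$. The bracket is less than one. There are therefore $\vartheta<1$ and $m_*>\ell$, independent of $B$ and $m_0$, such that for $m\ge m_*$ the configurations we kept contribute at most $\vartheta U$ to the bound on $\tilde\rho$.

Now choose $B$ so that $\rho\le e^{Bm}$ on $(\ell,m_*]$. Then Eq. (3.4) holds on that interval. Suppose that $(\ell,\bar m)$ is the largest open interval of this form on which it holds, with $\bar m<\infty$. For $\bar m\le m\le\bar m+\delta$, Eq. (2.4) shows that configurations with a constituent of mass at least $\bar m$ contribute $O(\delta)$. Hence $\tilde\rho\le\vartheta U+O(\delta)\le U$ there for small $\delta$, a contradiction. This proves Eq. (3.4).

For the lower bound we keep only massless companions with $u\le u_0$. Put $F=\rho\,e^{-(1-\epsilon)s}$. Equations (2.5), (2.12) and (3.2) give

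$$F(m)\ge[1-o(1)]\int_{u\le u_0}F(M)\,e^{-(1-\epsilon)u}\,d\Lambda_0 .\tag{3.5}$$

As $u_0\to\infty$ the total weight in the integral tends to $2^{(1-\epsilon)^{-d}}-1>1$. We fix $u_0$ and enlarge $m_*$ so that, for $m\ge m_*$, the full weight exceeds a constant greater than one, and $M\ge m-1$.

The term with two massless constituents bounds $\rho$ away from zero at large mass, so we may assume that $F$ has a positive infimum on each $[m_1,L]$ with $m_1\ge m_*$. By Eq. (3.5) this infimum cannot be approached on $[m_1+1,L]$. Therefore

$$\rho(m)\ge e^{(1-\epsilon)[s(m)-s(m_1+1)]}\inf_{[m_1,m_1+1]}\rho\qquad(m\ge m_1\ge m_*).\tag{3.6}$$

We combine this with Eq. (3.4) for $m_0=0$ and $\tilde\sigma=\sigma$. If $g=0$ the massless term is absent, and the upper bound holds for every $\alpha>0$. We conclude:

**Result 2.** *If $g>0$, every spectrum satisfying Eq. (3.2) obeys the area law $\ln\rho(m)/m^{1+\nu}\to\alpha$, with $\alpha$ given by Eq. (3.1). If $g=0$, then $\limsup\ln\rho/m^{1+\nu}\le0$.*

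Massless states were essential in Ref. [3] as well. Here they are necessary and sufficient for the bootstrap to give an area law.

## IV. THE SCHWARZSCHILD BLACK HOLE

We now solve Eq. (1.3), imposed at every mass, for a given set of elementary particles with $g>0$.

Fix $L$ and put $\|\sigma\|=\int_{[0,L]}e^{-\lambda m}|\sigma|(dm)$. Equation (2.3) gives

$$\|\Omega_n\|\le\frac{\delta^{n-1}\|\sigma\|^n}{n!},\qquad \delta=V(L)\int\frac{d^dp}{(2\pi)^d}\,e^{-\lambda(\sqrt{L^2+p^2}-L)},\tag{4.1}$$

and $\delta\to0$ as $\lambda\to\infty$. Iterate Eq. (1.3) starting from $\rho=0$. The iterates increase, and for large $\lambda$ their norms stay below one. Their limit is a solution, and it is locally bounded by Eq. (2.4). Two solutions of total weight at most $R$ on $[0,L]$ satisfy $\|\sigma-\sigma'\|\le(e^{\delta R}-1)\|\sigma-\sigma'\|$, so they coincide.

The solution is positive and nondecreasing, because $\Phi_n$ and $V(m)$ are. Equation (2.4) with $\lambda=1/m$ gives $\rho\le Cm^\kappa$ for $m\le1$, where $\kappa=d-1+d\nu$. By Result 2, Eq. (2.8) holds with this $\kappa$. Note that $\beta^{-\kappa-1}$ is proportional to $s^{-1-2\nu}$.

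We choose $\gamma$ to cancel the $1/\tau$ term of Eq. (2.15), and define $\eta$ to account for the remaining errors:

$$\gamma=\frac{d\ln2-(d-3)(d+1)}{2(d-2)},\qquad \eta=\min(1,2\nu).\tag{4.2}$$

Put $t=s(m)$ and $\phi(t)=f(m)$. Equation (2.10) becomes the renewal equation

$$\phi=\Pi\phi+r,\qquad(\Pi F)(t)=\int F(t-y)\,\Pi_t(dy),\tag{4.3}$$

where $r\ge0$ and $\Pi_t$ is the distribution of $y$ under $K\,d\Lambda$. It is supported in $[0,t/4]$. For large $t$,

$$|\Pi1-1|+r\le Ct^{-1-\eta},\qquad \int e^{\chi y}\,\Pi_t(dy)\le C,\qquad \Pi_t(dy)\ge c_D\,dy\ \text{ on }[1,D].\tag{4.4}$$

The first two properties follow from Eqs. (2.11) and (2.15). The third holds for each fixed $D$, with $c_D>0$. It comes from a single massless companion, for which $M^2=m^2-2m\omega$, so that the density in $y$ tends to $(\ln2)\,y^{d-1}e^{-y}/\Gamma(d)$ uniformly on $[1,D]$.

The rest of the argument uses only Eqs. (4.3) and (4.4), and the fact that $\phi$ and $1/\phi$ are locally bounded at large $t$. Its tool is a minimum principle: for large $T$, a locally bounded $F$ with $F\ge0$ on $[T/2,T)$ and $F\ge\Pi F$ on $[T,\infty)$ is nonnegative on $[T,\infty)$. Indeed, $\Pi_t([0,1))\le1-c_2/2$, which excludes a negative infimum on $[T,T+1)$, and one continues by unit steps.

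Since $(t-y)^{-\eta}-t^{-\eta}\ge\eta y\,t^{-1-\eta}$, Eq. (4.4) gives, for some $c_*>0$ and large $t$,

$$(\Pi-1)\,t^{-\eta}\ge c_*\,t^{-1-\eta}.\tag{4.5}$$

For large $A$, the functions $\phi_\pm=1\pm At^{-\eta}$ therefore satisfy $\Pi\phi_+\ge\phi_+$ and $\Pi\phi_-+r\le\phi_-$. Take $T$ so large that $\phi_-\ge1/2$ beyond $T/2$. Apply the minimum principle to $N\phi_--\phi$ and to $\phi-\phi_+/N$, with $N\ge1$ large. It shows that $\phi$ stays between two positive constants.

To prove convergence we use a version of Doeblin's mixing argument. Let $\Delta(T)$ be the oscillation of $\phi$ on $[T,\infty)$, and put $T_1=T+\sqrt T$. Consider $\sup\phi-\phi$ and $\phi-\inf\phi$, with the extrema taken over $[T,\infty)$. One of them has average at least $\Delta(T)/2$ on $[T_1-2,T_1-1]$. Call it $F$, and redefine it to be zero for $t<T$. For $t\ge T_1$ this changes $\Pi F$ by $O(e^{-\chi(t-T)})=O(t^{-2})$. Hence, with $C$ independent of $T$,

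$$F\ge\Pi F-Ct^{-1-\eta}\qquad(t\ge T_1),\tag{4.6}$$

$$F\ge\tfrac12c_{D+2}\,\Delta(T)-CT^{-1-\eta}\qquad(T_1\le t\le T_1+D).\tag{4.7}$$

Put $\zeta=t-T_1$, and let $\psi=1+e^{-\chi\zeta/2}$ for $\zeta\ge0$ and $\psi=0$ otherwise. For $\zeta\ge0$,

$$\Pi\psi-\psi\ge e^{-\chi\zeta/2}\!\int(e^{\chi y/2}-1)\,\Pi_t(dy)-2e^{-\chi\zeta}\!\int e^{\chi y}\,\Pi_t(dy)-Ct^{-1-\eta}.\tag{4.8}$$

By Eq. (4.4) the first integral is bounded below by a positive constant and the second is bounded above. We can thus fix $D$, independently of $T$, so that $\Pi\psi-\psi\ge-Ct^{-1-\eta}$ for $\zeta\ge D$.

Now consider

$$G=F-\tfrac14c_{D+2}\,\Delta(T)\,\psi+A\,(3T^{-\eta}-t^{-\eta}),\tag{4.9}$$

with $A$ large and independent of $T$. For large $T$, Eq. (4.7) gives $G\ge0$ on $[T/2,T_1+D]$. Equations (4.5), (4.6) and (4.8) give $G\ge\Pi G$ beyond that interval. The minimum principle yields $G\ge0$, and so

$$\Delta(T+\sqrt T)\le\big(1-\tfrac14c_{D+2}\big)\,\Delta(T)+3AT^{-\eta}.\tag{4.10}$$

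Since $(T+\sqrt T)/T\to1$, iteration gives $\Delta(T)=O(T^{-\eta})$. We have proved our main result.

**Result 3.** *For $g>0$, Eq. (1.3) has exactly one locally bounded nonnegative solution. There is a constant $C_*>0$ such that*

$$\rho(m)=C_*\,m^\gamma e^{s(m)}\big[1+O(s^{-\eta})\big],\tag{4.11}$$

*with $\alpha$, $\gamma$ and $\eta$ given by Eqs. (3.1) and (4.2).*

For $d=3$ this is Eq. (1.4). The massive elementary particles affect the constant $C_*$, but not $\alpha$ or $\gamma$. The Bekenstein–Hawking value $\alpha=4\pi$ corresponds to

$$gv=512\,\pi^5\ln2 .\tag{4.12}$$

## V. THE DILATON BLACK HOLE

In this section the constituents carry a conserved integer charge $q$. The massless particles are neutral. The massive ones satisfy $\mu_j\ge\mu|q_j|$ for some $\mu>0$, and include two species of mass $\mu$ and charges $\pm1$. The volume is unchanged, so it contains no information about charge.

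We sum over the charges of the constituents in Eq. (2.3), at fixed total charge. The iteration of Section IV, with the norm summed over $q$, gives a unique solution $\rho_q(m)$, and $\sum_q\rho_q$ is the solution $\rho$ already found. Each $\rho_q$ vanishes for $m\le\mu|q|$, and is positive and nondecreasing above that mass.

First let $q$ be fixed. Massless companions do not change the charge. Hence $\rho_q/W$ satisfies Eq. (4.3), with $\Pi$ constructed from $\Lambda_0$ alone. The remainder is nonnegative and is bounded by the corresponding terms for $\rho$, which are $O(t^{-1-\eta})$ by Eqs. (2.11) and (4.11). All the properties (4.4) hold, and therefore

$$\rho_q(m)=C_q\,m^\gamma e^{s(m)}\big[1+O(s^{-\eta})\big],\qquad C_q>0 .\tag{5.1}$$

Next let the charge grow with the mass, and put $m_0=\mu|q|$. We take $q\ge0$, the other sign being treated in the same way. Weight every state of charge $q'$ by $e^{\beta_0\mu q'}$, and sum over $q'$. Since charge is additive, the resulting spectrum $\tilde\sigma$ satisfies Eq. (1.3). Since no state has $\mu|q'|$ greater than its mass, $\tilde\sigma\le e^{\beta_0m}\sigma$. Thus Eq. (3.4) applies.

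For $m\ge m_0$ we have $S(m)=\beta_0m_0+s(m)-s(m_0)$, and $\rho_q\le e^{-\beta_0m_0}\tilde\rho$. It follows that, for $m>\max(m_0,\ell)$ and uniformly in $q$,

$$\ln\rho_q(m)\le s(m)-s(m_0)+\epsilon s(m)+Bm+\ln m .\tag{5.2}$$

For a lower bound when $q\ge1$, consider $q$ particles of mass $\mu$ and one massless particle. If each charged particle has $|p_i|\le1/(2q)$, the total energy is at most $m_0+1$. Monotonicity then gives

$$\Phi_{q+1}(m_0+1)\ge\int_{m_0}^{m_0+1}\Phi_{q+1}(E)\,dE\ge(Cq^d)^{-q}.$$

Including the factor $V^q/q!$, we obtain

$$\ln\rho_q(m_0+1)\ge-C(1+q)\ln(2+q),\tag{5.3}$$

which also holds for $q=0$.

The proof of Eq. (3.6) used only massless companions, so it applies to $\rho_q$ with $m_*$ independent of $q$. Taking $m_1=\max(m_0+1,m_*)$ gives, for large $m\ge m_0+1$,

$$\ln\rho_q(m)\ge s(m)-s(m_0)-\epsilon s(m)-C(m\ln m+\beta).\tag{5.4}$$

Since $\epsilon$ is arbitrary, Eqs. (5.2) and (5.4) agree at leading order.

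**Result 4.** *The charged bootstrap equation has a unique solution. At fixed charge it obeys Eq. (5.1). Uniformly for $\mu|q|\le m-1$,*

$$\ln\rho_q(m)=\alpha\big[m^{1+\nu}-(\mu|q|)^{1+\nu}\big]+o(m^{1+\nu}).\tag{5.5}$$

Take $d=3$ and $\alpha=4\pi$, and normalize the charge as $Q=\sqrt2\,\mu q$. The leading term is then

$$4\pi m^2-2\pi Q^2 .\tag{5.6}$$

This is the entropy of the dilaton black hole [14] with coupling $a=1$, as one sees from Eq. (4.1) of Ref. [3]. The normalization of $Q$ says that the elementary charged particle has the extreme ratio of mass to charge for that coupling. The agreement extends over the whole range from neutral to extreme black holes.

## VI. EQUILIBRIUM AND DECAY CHANNELS

The solution (4.11) satisfies the hypothesis of Result 1, with $x=\ln2$. A black hole of large mass $m$ therefore consists, with probability tending to one, of a single black hole and a few massless quanta. The energy of these quanta is of order $1/\beta$. At fixed $q$ the heavy constituent also carries all the charge, by Eqs. (2.11) and (5.1).

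The quanta have a Boltzmann distribution at inverse temperature $\beta$. This agrees with the microcanonical temperature, since Eq. (4.11) gives

$$\frac d{dm}\ln\int_0^m\rho(m')\,dm'=\beta(m)\,[1+o(1)].\tag{6.1}$$

Under Eq. (4.12), $\beta=8\pi m$ is the inverse Hawking temperature.

Harms and Leblanc argued that the number of open $n$-body channels rises in parallel with $\rho$. With each channel weighted by its phase space, Result 1 gives the precise statement

$$\frac{\Omega_n(m,V(m))}{\rho(m)}\to\frac{(\ln2)^{n-1}}{(n-1)!},\qquad n\ge2 .\tag{6.2}$$

These fractions sum to one. They are the same as those Frautschi obtained for hadrons [8], although the spectrum is different.

## VII. DISCUSSION

Earlier work tested an assumed black hole spectrum against a condition that the one-body term satisfies by itself. We have removed that term, let the volume follow the Schwarzschild radius, and solved for the spectrum. The area law, its logarithmic correction and the charge dependence of the $a=1$ dilaton entropy all follow. So do the dominance of one black hole and the thermal distribution of its companions.

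These results have definite limits. The constant $v$ is a parameter, so the coefficient $1/4$ of the area is matched through Eq. (4.12) and is not predicted. As in Ref. [3], the model uses Boltzmann counting and continuous momenta, and it neglects interactions and spin. Since the thermal wavelength scales with the size of the system, continuous momenta must be regarded as part of the definition of the model. The exponent $\gamma$ belongs to the pure power law $V(m)$, and we do not identify it with a one-loop correction of quantum gravity.

The Reissner–Nordström black hole and the other dilaton couplings agree with Eq. (5.6) through order $Q^2$. Whether a charge-dependent volume reproduces their entropies when $Q$ is comparable to $m$ remains open.
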